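\documentclass{amsart}
\usepackage{amsmath,amssymb,array}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbf{F}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[The most symmetric cubic surfaces via descent]{The most symmetric smooth cubic surfaces via Galois descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vikulova's theorem, which determines the largest automorphism group of a smooth cubic surface over each field and shows that exactly one surface attains it. Like the original proof, ours starts from the classification over algebraically closed fields. The passage to an arbitrary field then needs only one descent lemma and linear algebra.
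\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

Over any field, the smooth cubic surface with the most automorphisms is one of four surfaces. Two of them are classical: the \textit{Fermat cubic surface}
$$
x^3+y^3+z^3+t^3=0,
$$
and the \textit{Clebsch cubic surface}, cut out in $\mathbb{P}^4$ by the first and third elementary symmetric polynomials. The remaining two have the equations
\begin{equation}
\label{eq1.1}
t^3+tz^2-xy^2+x^2z=0
\end{equation}
and
\begin{equation}
\label{eq1.2}
xt(x+t)+yz(y+z)=0.
\end{equation}

Over algebraically closed fields the automorphism groups were classified by Hosoh in characteristic zero, and by Dolgachev and Duncan in general. We need the top of their list.

\begin{theorem}[{see \cite{DD}, Theorem~1.1 and Table~1, and \cite{H}, Theorem~5.3}]
\label{t1}
Over an algebraically closed field of characteristic $p\geqslant 0$, the following surfaces are smooth and have the indicated automorphism groups.
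\begin{enumerate}
\item[(a)] For $p\neq3$, the Fermat cubic surface. Its group is $\mathrm{PSU}_4(\mathbb{F}_2)$, of order $25\,920$, if $p=2$, and $(\Z/3\Z)^3\rtimes\mathfrak{S}_4$, of order $648$, otherwise.
\item[(b)] For $p\neq2,5$, the Clebsch cubic surface, with group $\mathfrak{S}_5$.
\item[(c)] For $p=3$, the surface~\eqref{eq1.1}, with group $\mathcal{H}_3(\mathbb{F}_3)\rtimes\Z/8\Z$ of order $216$.
\end{enumerate}
Let $S$ be a smooth cubic surface isomorphic to none of these. If $p=2$, then $|{\Aut(S)}|\leqslant192$. If $p\neq2$, then either $|{\Aut(S)}|\leqslant54$, or $\Aut(S)$ is a group $\mathcal{H}_3(\mathbb{F}_3)\rtimes\Z/4\Z$ of order $108$.
\end{theorem}

For nonclosed fields, Smith~\cite{Sm} found all groups that act on smooth cubic surfaces over a given field of characteristic zero. Vikulova found the largest group, first over finite fields of characteristic~$2$ in \cite{V1} and \cite{V2}, and then over all fields in~\cite{V3}. Our aim is a simpler proof of this last result.

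\begin{theorem}[{\cite{V3}, Theorem~3}]
\label{t2}
Let $\F$ be a field of characteristic $p\geqslant0$, and let $M$ and $S_0$ be the group and the surface assigned to $\F$ by Table~\ref{tab1}. Then $S_0$ is smooth and $\Aut(S_0)\simeq M$. Every smooth cubic surface $S$ over $\F$ satisfies
$$
|{\Aut(S)}|\leqslant|M|,
$$
with equality if and only if $S$ is isomorphic to $S_0$ over $\F$.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
Field & Group $M$ & Order of $M$ & Surface $S_0$\\
\hline
$p=2$, \ $\omega\in\F$ & $\mathrm{PSU}_4(\mathbb{F}_2)$ & $25\,920$ & Fermat\\
$p=2$, \ $\omega\notin\F$ & $\mathfrak{S}_6$ & $720$ & \eqref{eq1.2}\\
\hline
$p=3$, \ $\mathbf{i}\in\F$ & $\mathcal{H}_3(\mathbb{F}_3)\rtimes\Z/8\Z$ & $216$ & \eqref{eq1.1}\\
$p=3$, \ $\mathbf{i}\notin\F$ & $\mathfrak{S}_5$ & $120$ & Clebsch\\
\hline
$p\neq2,3$, \ $\omega\in\F$ & $(\Z/3\Z)^3\rtimes\mathfrak{S}_4$ & $648$ & Fermat\\
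$p=5$, \ $\omega\notin\F$ & $(\Z/3\Z)^2\rtimes\mathfrak{D}_4$ & $72$ & \eqref{eq1.2}\\
$p\neq2,3,5$, \ $\omega\notin\F$ & $\mathfrak{S}_5$ & $120$ & Clebsch\\
\hline
\end{tabular}
\vspace*{3mm}
\caption{The most symmetric surfaces. Here $\omega$ and $\mathbf{i}$ are primitive roots of unity of orders $3$ and $4$.}
\label{tab1}
\end{table}

The proof in~\cite{V3} also takes Theorem~\ref{t1} as given. It goes on to use the Galois action on the $27$ lines, the conjugacy classes of the Weyl group $W(\mathrm{E}_6)$, the maximal subgroups of $\mathrm{PSU}_4(\mathbb{F}_2)$ and the results of~\cite{V2}. Uniqueness is obtained there surface by surface, either by contracting to a del~Pezzo surface of degree~$5$ or by reducing an equation to a normal form over~$\F$.

We need none of these tools. In every row of the table uniqueness has the same cause: a twisted form of a surface $X$ is determined by its automorphism group, viewed as a subgroup of $\Aut(X_{\overline{\F}})$, provided that this subgroup has trivial centralizer. When a root of unity is missing from $\F$, a single Galois automorphism that moves it gives the bound for the forms of the Fermat surface and of~\eqref{eq1.1}.

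The formalism of twisted forms is standard (see \cite{Se}, Ch.~III, \S\,1). It was applied to the Fermat cubic surface by Yasinsky~\cite{Y} over $\mathbb{R}$ and by Smith~\cite{Sm} in characteristic zero, and it was used in~\cite{LV} to count forms of Fermat hypersurfaces. The closest precedent for our argument is \cite{Sm}, \S\,3, where the group of order $72$ is realized by twisting with the permutation $(12)(34)$. Other borrowings are indicated where they occur.

The paper is organized as follows. In \S\,\ref{s2} we prove the descent lemma and apply it to the Clebsch cubic surface. The surface~\eqref{eq1.1} is treated in \S\,\ref{s3}, and the Fermat cubic surface in \S\,\ref{s4}. In \S\,\ref{s5} we obtain the bounds for fields not containing~$\omega$, and in \S\,\ref{s6} we deduce Theorem~\ref{t2}.

\subsection*{Notation}
Throughout, $\F$ is a field of characteristic $p$, with separable and algebraic closures $\K\subset\overline{\F}$, and $\Gamma=\mathrm{Gal}(\K/\F)$. For a variety $X$ over $\F$, the group $\Aut(X)$ consists of the automorphisms defined over $\F$, and $X_{\mathbf{L}}$ is the base change to a field $\mathbf{L}\supset\F$. We write $\mathfrak{S}_n$ for the symmetric group, $\mathfrak{D}_4$ for the dihedral group of order~$8$, and $\mathcal{H}_3(\mathbb{F}_3)$ for the Heisenberg group, that is, the nonabelian group of order $27$ and exponent~$3$. For $p\neq3$ we put $\mu_3=\{1,\omega,\omega^2\}$.

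\section{Preliminaries}
\label{s2}

In this section we compare cubic surfaces that become isomorphic over $\overline{\F}$. The first lemma takes care of imperfect fields. Its proof is the usual argument with vector fields (cf.\ \cite{DD}, \S\,2, and \cite{V3}, Theorem~4).

\begin{lemma}
\label{l1}
Let $S$ and $X$ be smooth cubic surfaces over $\F$. Then every isomorphism $S_{\overline{\F}}\to X_{\overline{\F}}$ is given by an element of $\mathrm{PGL}_4(\K)$.
\end{lemma}

\begin{proof}
The surface $X_{\overline{\F}}$ is the blowup of $\mathbb{P}^2$ at six points, no three of them collinear. A vector field on it comes from a vector field on $\mathbb{P}^2$ vanishing at these points, hence from a $3\times3$ matrix having them as eigenvectors. Such a matrix is scalar, so the vector field is zero. Thus the automorphism group scheme of $X_{\overline{\F}}$ is \'etale. The $\F$-scheme $\mathrm{Isom}(S,X)$, if nonempty, becomes isomorphic to this scheme over $\overline{\F}$. So it is \'etale too, and all its geometric points are defined over $\K$. Finally, isomorphisms are linear because both surfaces are anticanonically embedded.
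\end{proof}

Fix a smooth cubic surface $X$ over $\F$, and put
$$
G=\Aut(X_{\overline{\F}})\subset\mathrm{PGL}_4(\K).
$$
The group $\Gamma$ acts on $\mathrm{PGL}_4(\K)$ entry by entry. This action preserves $G$, and its fixed subgroup is $\mathrm{PGL}_4(\F)$. A \textit{form} of $X$ is a cubic surface $S$ over $\F$ with $S_{\overline{\F}}\simeq X_{\overline{\F}}$. Given a form $S$, choose $\varphi\in\mathrm{PGL}_4(\K)$ taking $S_\K$ to $X_\K$. We call
$$
H=\varphi\Aut(S)\varphi^{-1}\subset G
$$
an \textit{image} of $\Aut(S)$. By changing $\varphi$ we can replace $H$ by any of its conjugates in~$G$.

\begin{lemma}
\label{l2}
Let $S$ be a form of $X$, and let $H\subset G$ be an image of $\Aut(S)$.

{\rm (i)} For every $\sigma\in\Gamma$ there is $c\in G$ such that
\begin{equation}
\label{eq2.1}
c\,\sigma(h)\,c^{-1}=h\quad\text{for all } h\in H.
\end{equation}

{\rm (ii)} Suppose that the centralizer of $H$ in $G$ is trivial. If $H$ is also an image of $\Aut(S')$ for a form $S'$ of $X$, then $S'\simeq S$ over $\F$.
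\end{lemma}

\begin{proof}
Both $\varphi$ and $\sigma(\varphi)$ take $S_\K$ to $X_\K$, so $c=\varphi\,\sigma(\varphi)^{-1}$ lies in $G$. If $h=\varphi a\varphi^{-1}$ with $a\in\Aut(S)$, then $\sigma(h)=\sigma(\varphi)\,a\,\sigma(\varphi)^{-1}$. This gives~(i).

In~(ii), let $\varphi'$ and $c'$ be the corresponding elements for $S'$. Since $c$ and $c'$ both satisfy~\eqref{eq2.1}, the element $c'c^{-1}$ centralizes $H$. Hence $c=c'$, which says that $\sigma$ fixes the isomorphism $(\varphi')^{-1}\varphi\colon S_\K\to S'_\K$. As $\sigma$ is arbitrary, this isomorphism is defined over~$\F$.
\end{proof}

Taking $H=G$ and $S'=X$, we obtain the following.

\begin{corollary}
\label{c1}
Suppose that $\Aut(X)=G$ and that $G$ has trivial centre. Then every form $S$ of $X$ with $|{\Aut(S)}|\geqslant|G|$ is isomorphic to $X$ over $\F$.
\end{corollary}

\begin{example}
\label{e1}
Let $p\neq2,5$, and let $X$ be the Clebsch cubic surface. By Theorem~\ref{t1} the group $G$ consists of the permutations of the five coordinates. They are defined over $\F$, and $\mathfrak{S}_5$ has trivial centre, so Corollary~\ref{c1} applies to $X$.
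\end{example}

\section{Characteristic $3$}
\label{s3}

In this section $p=3$ and $X$ is the surface~\eqref{eq1.1}. We begin by writing down $G$, with the same matrices as in \cite{V3}, \S\,5. The substitution
$$
u_{\alpha,\gamma}\colon(x,y,z,t)\mapsto(x+\alpha^3y-\alpha^6z,\ y+\alpha^3z,\ z,\ t+\alpha y+\gamma z)
$$
adds $(\alpha-\alpha^9)yz^2+(\gamma^3+\gamma-\alpha^{12})z^3$ to the left-hand side of~\eqref{eq1.1}. For $\alpha\in\mathbb{F}_9$ we have $\alpha^{12}=\alpha^4\in\mathbb{F}_3$, and exactly three elements $\gamma\in\mathbb{F}_9$ have trace $\gamma^3+\gamma$ equal to~$\alpha^4$. This gives $27$ elements of $G$. The equation is also preserved by
$$
d_\lambda\colon(x,y,z,t)\mapsto(\lambda^6x,\ \lambda y,\ \lambda^4z,\ t),\qquad\lambda\in\mathbb{F}_9^*.
$$
All these matrices are triangular for the ordering $z,y,x,t$ of the coordinates, with last diagonal entry~$1$. The invertible matrices of this shape form a group that embeds in $\mathrm{PGL}_4(\K)$, so we may compute with the matrices themselves. The $216$ products $u_{\alpha,\gamma}d_\lambda$ are distinct, and by Theorem~\ref{t1} they exhaust $G$.

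\begin{lemma}
\label{l3}
{\rm (i)} If $\mathbf{i}\in\F$, then $\Aut(X)=G$, and this group has trivial centre.

{\rm (ii)} If $\mathbf{i}\notin\F$, then $|{\Aut(S)}|\leqslant54$ for every form $S$ of $X$.
\end{lemma}

\begin{proof}
(i) We have $\Aut(X)=G$ because $\mathbb{F}_9=\mathbb{F}_3(\mathbf{i})\subset\F$. For $\lambda$ of order $8$ the eigenvalues of $d_\lambda$ are distinct. So a central element is diagonal, and hence equals some $d_\nu$. It commutes with $u_{1,-1}$ only if $\nu=1$.

(ii) The map $\chi\colon G\to\mathbb{F}_9^*$, $u_{\alpha,\gamma}d_\lambda\mapsto\lambda$, reads off a diagonal entry. It is therefore a $\Gamma$-equivariant homomorphism, and its kernel has order $27$. Applying $\chi$ to~\eqref{eq2.1}, we get $\sigma(\chi(h))=\chi(h)$ for all $\sigma\in\Gamma$ and $h\in H$. Thus $\chi(H)\subset\mathbb{F}_9^*\cap\F=\{\pm1\}$, and $|H|\leqslant54$.
\end{proof}

\section{The Fermat cubic surface}
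\label{s4}

In this section and the next, $p\neq3$ and $X$ is the Fermat cubic surface. We use the well-known description of $G$ (cf.\ \cite{DD}, \S\,5).

For $p\neq2$, permuting the coordinates and multiplying them by cube roots of unity gives $648$ automorphisms. By Theorem~\ref{t1},
$$
G=D\rtimes\mathfrak{S}_4,\qquad\text{where } D=\mu_3^4/\mu_3.
$$

For $p=2$, write $\bar a=a^2$ for $a\in\mathbb{F}_4$. Let $U$ be the unitary group of the space $V=\mathbb{F}_4^4$ with the Hermitian form $\langle v,w\rangle=\sum v_i\bar w_i$. The relation $g^{T}\bar g=1$ shows that every $g\in U$ preserves the polynomial $\sum v_i\cdot v_i^2$. The image of $U$ in $\mathrm{PGL}_4(\K)$ is $U/\mu_3\simeq\mathrm{PSU}_4(\mathbb{F}_2)$, so by Theorem~\ref{t1},
$$
G=U/\mu_3.
$$

\begin{lemma}
\label{l4}
If $\omega\in\F$, then $\Aut(X)=G$, and this group has trivial centre.
\end{lemma}

\begin{proof}
All the matrices above have entries in $\F$. The group $\mathrm{PSU}_4(\mathbb{F}_2)$ is nonabelian and simple. For $p\neq2$, a central element maps to $1\in\mathfrak{S}_4$, so it lies in $D$. Since it commutes with every transposition, its four diagonal entries are equal.
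\end{proof}

The next lemma collects what we need about~\eqref{eq1.2}. The symplectic description comes from \cite{V1}, Example~1; for the rest, compare \cite{V3}, \S\,7.

\begin{lemma}
\label{l5}
The surface~\eqref{eq1.2} is a form of $X$; in particular, it is smooth. Its automorphism group contains $(\Z/3\Z)^2\rtimes\mathfrak{D}_4$, and for $p=2$ it contains $\mathfrak{S}_6$.
\end{lemma}

\begin{proof}
The first assertion follows by applying the identity
$$
(x-\omega t)^3-(x-\omega^2t)^3=3(\omega^2-\omega)\,xt(x+t)
$$
to both summands of~\eqref{eq1.2}. The summand $xt(x+t)$ is invariant under the group $\mathfrak{S}_3$ permuting $x$, $t$ and $-x-t$. The second summand has the same symmetry, and the two can be interchanged. We get a linear action of
$$
(\mathfrak{S}_3\times\mathfrak{S}_3)\rtimes\Z/2\Z\simeq(\Z/3\Z)^2\rtimes\mathfrak{D}_4,
$$
which remains faithful on $\mathbb{P}^3$ because this group has trivial centre. For $p=2$ the equation reads $\sum b_{ij}v_iv_j^2=0$, where $v=(x,y,z,t)$ and $(b_{ij})$ is an invertible alternating matrix over $\mathbb{F}_2$. It is therefore preserved by $\mathrm{Sp}_4(\mathbb{F}_2)\simeq\mathfrak{S}_6$.
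\end{proof}

\section{Fields without a primitive cube root of unity}
\label{s5}

We keep the notation of \S\,\ref{s4} and assume that $\omega\notin\F$. Fix $\sigma\in\Gamma$ with $\sigma(\omega)=\omega^2$. For a form $S$ of the Fermat cubic surface, $H\subset G$ denotes an image of $\Aut(S)$, and $c\in G$ is an element satisfying~\eqref{eq2.1} for this $\sigma$.

\begin{lemma}
\label{l6}
Let $p\neq2,3$ and $\omega\notin\F$. Then $|{\Aut(S)}|\leqslant72$ for every form $S$ of $X$, and any two forms attaining this bound are isomorphic over $\F$.
\end{lemma}

\begin{proof}
Let $\pi$ be the projection of $c$ to $\mathfrak{S}_4$, and let $C_\pi$ be its centralizer in $\mathfrak{S}_4$. The automorphism $\sigma$ acts trivially on $\mathfrak{S}_4$ and by inversion on $D$. So~\eqref{eq2.1} shows that $H$ projects into $C_\pi$, and that $H\cap D$ lies in
$$
D_\pi=\{d\in D\mid\pi d\pi^{-1}=d^{-1}\}.
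$$
Since $3\nmid4$, the permutation module of $\mathfrak{S}_4$ splits:
\begin{equation}
\label{eq5.1}
\mathbb{F}_3^4\simeq D\oplus\mathbb{F}_3\cdot(1,1,1,1).
\end{equation}
Hence $D_\pi$ is the $(-1)$-eigenspace of $\pi$ on $\mathbb{F}_3^4$, whose dimension is the number of cycles of even length in $\pi$. The five cycle types give
$$
\begin{array}{c|ccccc}
\pi & 1 & (12) & (12)(34) & (123) & (1234)\\
\hline
|D_\pi| & 1 & 3 & 9 & 1 & 3\\
|C_\pi| & 24 & 4 & 8 & 3 & 4
\end{array}
$$
and therefore $|H|\leqslant|D_\pi|\cdot|C_\pi|\leqslant72$.

Suppose that $|H|=72$. After conjugating by a permutation, we may assume that $H\cap D=D_\pi$ and that $H$ projects onto $C_\pi$, with $\pi=(12)(34)$. A Sylow $2$-subgroup of $H$ is also a Sylow subgroup of $D\rtimes C_\pi$, so it is conjugate to $C_\pi$ by an element of~$D$. Thus $H$ is conjugate to the group $D_\pi\rtimes C_\pi$, which does not depend on $S$.

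Let $g\in G$ centralize this group. Its projection to $\mathfrak{S}_4$ centralizes $C_\pi$, so it is $1$ or~$\pi$. It cannot be $\pi$, which inverts $D_\pi$. Hence $g\in D$. But $C_\pi$ permutes the coordinates transitively, so by~\eqref{eq5.1} it fixes no nontrivial element of $D$. Thus $g=1$, and Lemma~\ref{l2},\,(ii), gives uniqueness.
\end{proof}

\begin{lemma}
\label{l7}
Let $p=2$ and $\omega\notin\F$. Then $|{\Aut(S)}|\leqslant720$ for every form $S$ of $X$, and any two forms attaining this bound are isomorphic over $\F$.
\end{lemma}

\begin{proof}
Assume that $|H|\geqslant720$. Lift $c$ to $\tilde c\in U$ and define a semilinear map $\tau\colon V\to V$ by $\tau(v)=\tilde c\,\bar v$. It satisfies $\langle\tau v,\tau w\rangle=\overline{\langle v,w\rangle}$. If $g\in U$ lifts an element of~$H$, then~\eqref{eq2.1} says that $\tau g\tau^{-1}=\nu g$ for some $\nu\in\mu_3$, and then the lift $\nu^{-1}g$ commutes with $\tau$. So $H$ lies in the image of the group
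$$
U_\tau=\{g\in U\mid g\tau=\tau g\},
$$
and $|U_\tau|\geqslant720$.

We claim that $\tau^2=1$. The only scalars commuting with $\tau$ are $0$ and $1$, so it is enough to show that the linear map $\tau^2$ is scalar. Suppose that it is not. Let $R$ be the ring of linear endomorphisms of $V$ commuting with $\tau$, and let $Z$ be the $\mathbb{F}_4$-space of those commuting with $\tau^2$. Then $R\cap\omega R=0$ and $R\oplus\omega R\subset Z$, whence
$$
720\leqslant|R|\leqslant2^{\dim Z}.
$$
By the usual formula for the dimension of a centralizer, $\dim Z=\sum n_{\lambda,j}^2$, where $n_{\lambda,j}$ is the number of Jordan blocks of $\tau^2$ with eigenvalue $\lambda$ and size at least $j\geqslant1$. These numbers add up to $4$, and none of them equals $4$. This forces $\dim Z=3^2+1^2=10$, so $\tau^2-\lambda$ has rank one for exactly one $\lambda$. By its uniqueness $\lambda$ lies in $\mathbb{F}_4$, and conjugation by $\tau$ gives $\bar\lambda=\lambda$. Hence the one-dimensional image of $\tau^2-\lambda$ is stable under both $R$ and $\tau$. The ring $R$ acts on it by scalars commuting with $\tau$, which gives a surjective ring homomorphism $R\to\mathbb{F}_2$. So at most half of the elements of $R$ are invertible, and $|U_\tau|\leqslant2^9<720$. This contradiction proves the claim.

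Since $\tau$ is a semilinear involution, its fixed vectors form an $\mathbb{F}_2$-space $V_0$ with $V=V_0\oplus\omega V_0$. The Hermitian form restricts to a nondegenerate symmetric bilinear form $V_0\times V_0\to\mathbb{F}_2$, and $U_\tau$ is its isometry group. Every nondegenerate symmetric bilinear form over $\mathbb{F}_2$ has an orthonormal basis or a symplectic basis (see~\cite{A}). As $\langle v,v\rangle$ is a linear function on $V_0$, the successive vectors of an orthonormal basis can be chosen in at most $8$, $4$, $2$ and $1$ ways. The first case would thus give $|U_\tau|\leqslant64$. Hence $U_\tau=\mathrm{Sp}(V_0)$ has order $720$. It follows that $|H|=720$ and that $H$ is the image of $\mathrm{Sp}(V_0)$ in $G$.

If $V_0'$ arises in this way from another form $S'$, then the linear map of $V$ taking a symplectic basis of $V_0$ to one of $V_0'$ is unitary. So the conjugacy class of $H$ in $G$ does not depend on $S$. Finally, let $g\in U$ represent an element centralizing $H$. For every nonzero $e\in V_0$, it commutes with the transvection $v\mapsto v+\langle v,e\rangle e$ up to a scalar, and this scalar is $1$ because transvections are unipotent. Thus every nonzero $e\in V_0$ is an eigenvector of $g$, and $g$ is scalar. Lemma~\ref{l2},\,(ii), now gives uniqueness.
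\end{proof}

It remains to exclude the group of order $108$ in Theorem~\ref{t1}. In \cite{Sm} and \cite{V3} this is done with the normal form of an automorphism from a certain conjugacy class of $W(\mathrm{E}_6)$. Here is a direct argument.

\begin{lemma}
\label{l8}
If $p\neq3$ and $\omega\notin\F$, then $\mathcal{H}_3(\mathbb{F}_3)$ does not embed in $\mathrm{PGL}_4(\F)$.
\end{lemma}

\begin{proof}
Otherwise, lift two generators to $a,b\in\mathrm{GL}_4(\F)$ and put $s=aba^{-1}b^{-1}\neq1$. The matrices $a^3$ and $b^3$ are scalar, and $sas^{-1}=\lambda a$ for a scalar $\lambda$. Taking cubes and determinants gives $\lambda^3=\lambda^4=1$. So $s$ commutes with $a$, and likewise with~$b$. Then $b=a^3ba^{-3}=s^3b$, so $s$ has order~$3$. As $s$ is defined over $\F$, its eigenvalues $\omega$ and $\omega^2$ have the same multiplicity $m\in\{1,2\}$. The $\omega$-eigenspace of $s$ in $\K^4$ is stable under $a$ and $b$, so the restriction of $s$ to it is a commutator. Its determinant $\omega^m$ must then be $1$, a contradiction.
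\end{proof}

\section{Proof of the main result}
\label{s6}

\begin{proof}[Proof of Theorem~\ref{t2}]
In each row of Table~\ref{tab1} the surface $S_0$ is smooth and $M$ embeds in $\Aut(S_0)$, by Theorem~\ref{t1}, Example~\ref{e1} and Lemmas~\ref{l3}--\ref{l5}. Let $S$ be any smooth cubic surface over $\F$ with $|{\Aut(S)}|\geqslant|M|$. It suffices to show that $|{\Aut(S)}|=|M|$ and $S\simeq S_0$; the case $S=S_0$ then gives $\Aut(S_0)\simeq M$.

We always have $|M|\geqslant72$, and $|M|\geqslant720$ if $p=2$. Since $\Aut(S)$ is a subgroup of $\Aut(S_{\overline{\F}})$, Theorem~\ref{t1} leaves four cases.

(a) Suppose that $p\neq3$ and $S$ is a form of the Fermat cubic surface. If $\omega\in\F$, then $S_0$ is the Fermat cubic surface, and we conclude by Lemma~\ref{l4} and Corollary~\ref{c1}. Let $\omega\notin\F$. Lemma~\ref{l6} excludes the last row of the table, so $p$ is $5$ or $2$, and $S_0$ is the surface~\eqref{eq1.2}. By Lemma~\ref{l5}, both $S$ and $S_0$ are forms of the Fermat cubic surface with at least $|M|$ automorphisms. We conclude by Lemma~\ref{l6} if $p=5$, and by Lemma~\ref{l7} if $p=2$.

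(b) Suppose that $p\neq2,5$ and $S$ is a form of the Clebsch cubic surface. Then $|M|\leqslant120$, so the table shows that $S_0$ is the Clebsch cubic surface. We conclude by Example~\ref{e1} and Corollary~\ref{c1}.

(c) Suppose that $p=3$ and $S$ is a form of the surface~\eqref{eq1.1}. By Lemma~\ref{l3},\,(ii), we have $\mathbf{i}\in\F$. So $S_0$ is the surface~\eqref{eq1.1}, and we conclude by Lemma~\ref{l3},\,(i), and Corollary~\ref{c1}.

(d) Suppose that $\Aut(S_{\overline{\F}})\simeq\mathcal{H}_3(\mathbb{F}_3)\rtimes\Z/4\Z$. Then $|M|\leqslant108$, so $p=5$ and $\omega\notin\F$. The subgroup $\Aut(S)$ has order at least $72$, hence it is the whole group of order $108$. This contradicts Lemma~\ref{l8}, so this case does not occur.
\end{proof}

\end{document}
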